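\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,tcolorbox}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\IND}{\mathbbm{1}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On Heteroscedastic Regression with Arbitrary Design and Unknown Variances}
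\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider linear regression with $n$ fixed design points in $\R^d$ and independent symmetric unimodal errors. The standard deviations $\sigma_1,\ldots,\sigma_n$ are unknown and may depend on the design in any way. We construct an estimator without tuning parameters such that, for every design, all variances, and every $1\le p<3/2$,
\[
\E\,\frac1n\sum_{i=1}^n\left(1\wedge\frac{|\inr{x_i,\wh\beta-\beta}|}{\sigma_i}\right)^{p}\le C_p\left(\frac dn\right)^{p/2}.
\]
This is the rate of weighted least squares with known variances. The exponent $3/2$ is sharp for every design in general position: the inequality fails for $p\ge 3/2$, where the minimax risk is $(d/n)^{3/4}$ up to logarithmic factors. Up to such factors, we attain the same rates in polynomial time, again for every design, and together with simultaneous confidence intervals for all the fitted values.
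\end{abstract}

\section{Introduction}

This paper is about linear regression when every observation has its own unknown noise level. We observe
\begin{equation}\label{eq:model}
Y_i=\inr{x_i,\beta}+\xi_i~,\qquad i=1,\ldots,n~,
\end{equation}
where $x_1,\ldots,x_n\in\R^d$ are deterministic, $d\le n$, and the errors are independent. To fix ideas, let $\xi_i\sim\mathcal N(0,\sigma_i^2)$ for now.

A statistician who knows the $\sigma_i$ uses weighted least squares, for which
\[
\E\sum_{i=1}^n\frac{\inr{x_i,\wh\beta-\beta}^2}{\sigma_i^2}\le d~.
\]
Thus precise observations receive precise fitted values, and no condition on the design or on the variances is needed. We ask how much of this guarantee survives when the variances are unknown. For $p\ge1$, consider the loss
\[
\Loss_p(\wh\beta)=\frac1n\sum_{i=1}^n\left(1\wedge\frac{|\inr{x_i,\wh\beta-\beta}|}{\sigma_i}\right)^{p}.
\]
The truncation at $1$ prevents a single observation of very small variance, which cannot be recognized as such, from dominating the sum. Weighted least squares has $\E\Loss_p\le(d/n)^{p/2}$ for all $p\le2$.

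The case $d=1$, $x_i=1$ is the problem of the common mean studied by \citet{DLLZ}. They close their paper by pointing to model \eqref{eq:model}, for which the classical theory needs either repeated measurements or a model for the variances. We use neither, and the variances may be chosen by an adversary who has seen the design. The answer to our question turns on the exponent $3/2$.

\begin{itemize}
\item For $p<3/2$, ignorance of the variances costs only a constant factor. A single estimator, with no tuning parameter, satisfies $\E\Loss_p\le C_p(d/n)^{p/2}$ for all designs and all variances (Theorem \ref{thm:upper}). The result extends to nonlinear classes of finite {\sc vc} dimension.
\item For $p\ge3/2$ this is impossible. For \emph{every} design in general position, the minimax risk is then $(d/n)^{3/4}$ up to powers of $\log(en/d)$, and at $p=3/2$ a logarithmic factor is necessary (Theorems \ref{thm:upper} and \ref{thm:lower}).
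\item Up to logarithmic factors, these rates are attained in polynomial time for every design. The algorithm also returns simultaneous confidence intervals for all the $\inr{x_i,\beta}$, and their lengths obey the same bound (Theorem \ref{thm:poly}).
\end{itemize}

Here is an informal explanation of the exponent. Let $u_i$ be the errors of the fitted values. If the signs of the residuals are balanced in every direction, then $\sum_i(1\wedge|u_i|/\sigma_i)\lesssim\sqrt{nd}$. This is the case $p=1$. It implies that at most about $t\sqrt{nd}$ residuals are smaller than $t|u_i|$. Among these residuals the signs can be balanced more accurately, up to $(d\cdot t\sqrt{nd})^{1/2}$. Each observation with $\sigma_i\le t|u_i|$ contributes at least about $1/t$ to the imbalance, so there are at most about $t^{3/2}d^{3/4}n^{1/4}$ of them.

The obstacle to an efficient algorithm is that the windows $t|u_i|$ depend on the unknown direction of the error. Nor can they be read off the design, because the precise observations may be concentrated near an unknown subspace. Our algorithm learns the shape of its own error from the data and shrinks it step by step.

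Section \ref{sec:wedge} contains the upper bound and Section \ref{sec:lower} the lower bound. The polynomial-time estimator is constructed in Section \ref{sec:poly}. Section \ref{sec:examples} works out some special cases and relates them to earlier bounds.

\subsubsection*{Related work}

The common mean with unknown variances was studied by \citet{CDKL}, \citet{PJL}, \citet{LY}, and \citet{DLLZ}. In the subset-of-signals model, where $m$ unknown observations have variance at most one, \citet{CV24} matched the lower bound of \citet{LY} up to logarithms. They compare the numbers of points in two adjacent windows, and for the mean the two-step calculation sketched above is theirs. Bounds for each variance profile, in terms of a Hellinger modulus, are due to \citet{CV25} and \citet{HSS}.

For regression, \citet{Car} and \citet{Rob} attain asymptotic efficiency when the variance is a fixed function of the covariates that can be estimated consistently. Finite-sample bounds without such structure appear in \citet{PJL} and, for oblivious outliers and well-spread designs, in \citet{DNS}. The survey of \citet[Section 3.4.3]{survey} lists heteroscedastic regression among its open directions.

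The closest work is that of \citet{CS}. They assume that the covariates are i.i.d., sub-Gaussian, well conditioned, and independent of the errors. In the subset-of-signals model they obtain the error $\wt O((nd^3/m^4)^{1/6})$ in polynomial time once $m$ exceeds $d^{3/4}n^{1/4}$ by logarithmic factors, and they prove a nearly matching lower bound. The quantity $d^{3/4}n^{1/4}$ is thus already central in their paper. Theorem \ref{thm:poly} needs none of these assumptions on the covariates, and it implies their rate up to the power of the logarithm (Example \ref{ex:signals}).

The estimator of Section \ref{sec:wedge} combines the balance tests of \citet{CV24,CV25} with the regression depth of \citet{RH}. Section \ref{sec:poly} borrows the spectral filter of \citet{DKKLMS}, the halving of dimension of \citet{LRV}, and the intersection of confidence sets used by \citet{DLLZ}. Changing the geometry to cope with an arbitrary design is a familiar idea in learning theory, see \citet{For}, \citet{DV}, and \citet{DKT}. In our problem the right geometry depends on the unknown variances.

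\subsubsection*{Notation}

The letters $c,C$ stand for positive numerical constants that may differ between occurrences, and $c_p,C_p$ depend on $p$ only. We write $a\lesssim b$ for $a\le Cb$, and $\wt O$ hides logarithmic factors. The Euclidean norm is $|\cdot|$, the operator norm is $\|\cdot\|$, and $\preceq$ is the order of symmetric matrices. For a random scalar, vector, or matrix, $\|\cdot\|_r$ is the $L_r$ norm of its absolute value, Euclidean norm, or operator norm. We set $0/0=0$ and disregard questions of measurability.

\section{Analysis of the balanced wedge estimator}\label{sec:wedge}

In this section $Y_i=f^*(x_i)+\xi_i$, where the $x_i$ are fixed points of an arbitrary set and $f^*$ belongs to a known class $\F$ of real functions.

\begin{assumption}\label{A}
The errors are independent, symmetric, and unimodal. Equivalently, by Khinchine's theorem, $\xi_i=\rho_iU_i$, where $\rho_i\ge0$, $U_i$ is uniform on $[-1,1]$, and all these random variables are independent.
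\end{assumption}

\begin{assumption}\label{B}
The subgraphs of the functions $af+a'f'$, where $f,f'\in\F$ and $a,a'\in\R$, form a class of {\sc vc} dimension at most $d$, where $d\ge1$.
\end{assumption}

The linear functions on $\R^d$ satisfy Assumption \ref{B}. The errors may have different shapes, may have an atom at zero, and need not have moments. We therefore measure an error of size $s$ at the $i$-th point by
\[
F_i(s)=\PROB\{|\xi_i|\le s\}=\E\left(1\wedge\frac{s}{\rho_i}\right)\quad\text{for } s>0~,\qquad F_i(0)=0~.
\]
Clearly $F_i(ts)\le tF_i(s)$ for $t\ge1$. If $\xi_i$ has variance $\sigma_i^2$, this and Chebyshev's inequality give
\begin{equation}\label{eq:Fsigma}
F_i(s)\ge\tfrac38\left(1\wedge s/\sigma_i\right).
\end{equation}
For positive numbers $w_i$ indexed by a subset of $\{1,\ldots,n\}$ and for $p\ge1$, Jensen's inequality gives
\begin{equation}\label{eq:layer}
\sum_iF_i(w_i)^p\le p\int_1^\infty\frac{M(t)}{t^{p+1}}\,dt~,\qquad\text{where}\quad M(t)=\sum_i\PROB\{\rho_i\le tw_i\}~.
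\end{equation}
When the $w_i$ depend on the data, $F_i(w_i)$ and $M(t)$ are computed as if the $w_i$ were constants.

For functions $f,h$, the \emph{wedge} between $f$ and $f+h$ is
\[
W(f,h)=\left\{(x,y):\ h(x)\neq0,\ \ 0<\frac{y-f(x)}{h(x)}\le1\right\}.
\]
Let $N(A)$ be the number of points $(x_i,Y_i)$ in a set $A$, and let $\ol N(A)=\sum_i\PROB\{(x_i,Y_i)\in A\}$. Put $G(k)=\sqrt{k\log(en/k)}$ for $0\le k\le n$ and $G(k)=\sqrt n$ for $k>n$. Both $G(k)$ and $k/G(k)$ are non-decreasing, and $G(tk)\le\sqrt t\,G(k)$ for $t\ge1$.

\begin{tcolorbox}
The \emph{balanced wedge estimator} $\wh f$ is any minimizer over $f\in\F$ of
\[
\Gamma(f)=\max_{h}\ \frac{N(W(f,h))-N(W(f,-h))}{G\bigl(N(W(f,h))+N(W(f,-h))\bigr)}~,
\]
where $h$ ranges over the functions $t(f'-f)$ with $f'\in\F$ and $t>0$.
\end{tcolorbox}

The ratio takes finitely many values, so the extrema are attained. The definition involves neither $d$ nor a confidence level.

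\begin{theorem}\label{thm:upper}
Suppose that Assumptions \ref{A} and \ref{B} hold. Let $\delta\in(0,1)$, $D=d+\log(1/\delta)\le n$, and $\theta=\sqrt{D/n}$. With probability at least $1-\delta$, for all $p\ge1$,
\[
\frac1n\sum_{i=1}^nF_i\bigl(|\wh f(x_i)-f^*(x_i)|\bigr)^p\le C_p
\begin{cases}
\theta^p & \text{if } p<3/2,\\
\theta^{3/2}\log^{3/2}(e/\theta) & \text{if } p=3/2,\\
\theta^{3/2}\log^{1/2}(e/\theta) & \text{if } p>3/2.
\end{cases}
\]
\end{theorem}

Since $\wh f$ does not depend on $\delta$ and the left side is at most one, we may integrate over $\delta$. By \eqref{eq:Fsigma}, in the linear model the same bounds then hold for $\E\Loss_p$, with $\theta=\sqrt{d/n}$.

We need a ratio-type {\sc vc} inequality. It is a variant of a lemma of \citet[Appendix A]{DLLZ} in which the logarithm disappears for large sets. The proof is in Appendix \ref{app:vc}.

\begin{lemma}\label{lem:vc}
Let $\mathcal A$ be a class of sets of {\sc vc} dimension at most $Cd$. With probability at least $1-\delta$, for all $A\in\mathcal A$,
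\[
|N(A)-\ol N(A)|\lesssim\sqrt D\;G\bigl(N(A)\vee\ol N(A)\bigr)~.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We have $W(f,h)=\{f<y\le f+h\}\cup\{f+h\le y<f\}$, and for $h=t(f'-f)$ the functions $f\pm h$ are of the form in Assumption \ref{B}. Open and closed subgraphs have the same {\sc vc} dimension, and a fixed Boolean combination increases it by at most a constant factor. So Lemma \ref{lem:vc} applies to the class of all the wedges that occur in $\Gamma$. We work on its event.

\emph{The true function is balanced.} Fix $h$, and let $N_\pm=N(W(f^*,\pm h))$ and $k=N_++N_-$. By symmetry, the two wedges have the same expected count $\ol N$. If $\ol N\le2k$, the lemma gives $N_+-N_-\lesssim\sqrt D\,G(k)$. If $\ol N>2k$, the lemma applied to $N_+$ gives $\ol N\lesssim\sqrt D\,G(\ol N)$. Then $N_+-N_-\le k\lesssim\sqrt D\,G(k)$, because $k/G(k)$ is non-decreasing. Hence
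\begin{equation}\label{eq:gamma}
\Gamma(\wh f)\le\Gamma(f^*)\lesssim\sqrt D~.
\end{equation}

\emph{The expected counts around $\wh f$ are balanced.} Let $u=f^*-\wh f$ and $t\ge1$. From now on $N_\pm$ and $\ol N_\pm$ refer to the wedges $W(\wh f,\pm(t+1)u)$. We claim that
\begin{equation}\label{eq:popbalance}
\ol N_+-\ol N_-\lesssim\sqrt D\,G(k)\qquad\text{for every } k\ge(\ol N_++\ol N_-)\vee\sqrt{nD}~.
\end{equation}
Indeed, if $N_+\ge2k$, the lemma gives $N_+\lesssim D\log(en/N_+)\le D\log(e/\theta)\le\sqrt{nD}$. Thus $N_+\lesssim k$ in all cases, and similarly $N_-\lesssim k$. Now \eqref{eq:popbalance} follows from \eqref{eq:gamma} and the lemma.

\emph{Consequences of balance.} Write $u_i=u(x_i)$. All sums below are over the indices with $u_i\ne0$, and $M(t)$ is defined with $w_i=|u_i|$. With $\zeta_i=\xi_i/u_i$ we have $(Y_i-\wh f(x_i))/u_i=1+\zeta_i$. By symmetry,
\[
\ol N_+-\ol N_-=\sum_i\bigl(\PROB\{|\zeta_i|\le1\}-\PROB\{t<\zeta_i\le t+2\}\bigr)~.
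\]
Given $\rho_i$, the $i$-th term is non-negative, and it equals $1\wedge|u_i|/\rho_i\ge1/t$ if $\rho_i\le t|u_i|$. Therefore
\begin{equation}\label{eq:signal}
\ol N_+-\ol N_-\ge M(t)/t~.
\end{equation}
As $t\to\infty$, the difference $\ol N_+-\ol N_-$ tends to $\sum_iF_i(|u_i|)$. So \eqref{eq:popbalance} with $k=n$ shows that $\sum_iF_i(|u_i|)\lesssim\sqrt{nD}=n\theta$. It follows that for every $t\ge1$,
\[
\ol N_++\ol N_-\le\sum_iF_i\bigl((t+2)|u_i|\bigr)\lesssim nt\theta~.
\]
We use \eqref{eq:popbalance} again, now with $k=Cnt\theta$. Together with \eqref{eq:signal} it gives
\[
M(t)\lesssim n\,(t\theta)^{3/2}\sqrt{\log\frac{e}{t\theta}}\qquad\text{for } 1\le t\le1/\theta~.
\]
For larger $t$ we use $M(t)\le n$. By \eqref{eq:layer},
\[
\frac1n\sum_iF_i(|u_i|)^p\lesssim\theta^p\left(1+p\int_\theta^1s^{1/2-p}\sqrt{\log(e/s)}\,ds\right),
\]
and the three cases follow by estimating the integral.
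\end{proof}

\section{A lower bound for every design in general position}\label{sec:lower}

A design is in \emph{general position} if any $d$ of its vectors are linearly independent. For such a design, the theorem of \citet{For} provides an invertible matrix $A$ such that the unit vectors $v_i=Ax_i/|Ax_i|$ satisfy $\sum_iv_iv_i^\top=(n/d)I$. This lets us treat all these designs at once. The noise below is a multiscale version of the two-variance example of \citet{LY}.

\begin{theorem}\label{thm:lower}
Consider model \eqref{eq:model} with Gaussian errors and a design in general position. For every estimator and every $p\ge1$,
\[
\sup_{\beta,\sigma_1,\ldots,\sigma_n}\E\Loss_p(\wh\beta)\ge c_p
\begin{cases}
(d/n)^{p/2} & \text{if } p<3/2,\\
(d/n)^{3/4}\log^{1/2}(en/d) & \text{if } p=3/2,\\
(d/n)^{3/4} & \text{if } p>3/2.
\end{cases}
\]
\end{theorem}

\begin{proof}
The problem is unchanged by a linear change of coordinates, and by multiplying $(x_i,Y_i,\sigma_i)$ by a positive number. So we may assume that $|x_i|=1$ and $\sum_ix_ix_i^\top=(n/d)I$.

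Let $S=2^J$ be the largest power of two not exceeding $\sqrt{n/d}$. Take $\alpha_0,\ldots,\alpha_J\ge0$ with $\sum_j\alpha_j^2=1$, and set $q_j=\frac14\alpha_j(2^j/S)^{3/2}$. Then $\sum_jq_j\le1/2$. Draw $\beta\sim\mathcal N(0,I)$, and independently draw i.i.d.\ standard deviations that equal $2^j$ with probability $q_j$ and $2S$ with the remaining probability. It suffices to bound the average risk.

Let $\phi_s$ be the density of $\mathcal N(0,s^2)$. The errors are now i.i.d.\ with a density that is at least $\phi_{2S}/2$. For $a\le b\le S$ we have $\phi_b/\phi_{2S}\le2S/b$, and hence $\int\phi_a'\phi_b'/\phi_{2S}\le2S/b^3$. The Fisher information $\mathcal I$ of the error density therefore satisfies
\[
\mathcal I\lesssim\frac1{S^2}+S\sum_{j,k}\frac{q_jq_k}{8^{j\vee k}}
\lesssim\frac1{S^2}\Bigl(1+\sum_{j,k}\alpha_j\alpha_k2^{-3|j-k|/2}\Bigr)\lesssim\frac dn~.
\]

Fix $i$ and condition on $\sigma_i$, which is at least one. Let $Q$ be the law of $(\beta,Y)$ and $Q'$ the law of $(\beta+sx_i,Y)$. In the coordinates $(\beta,(Y_l-\inr{x_l,\beta})_{l\le n})$, the law $Q$ is a product measure, and $Q'$ is its translate by $(sx_i,(-s\inr{x_l,x_i})_{l\le n})$. The squared Hellinger distance $\int(\sqrt{dQ}-\sqrt{dQ'})^2$ is subadditive over the factors. For each factor it is at most the squared shift times a quarter of the Fisher information. In total it is at most
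\[
\frac{s^2}4\Bigl(1+\sigma_i^{-2}+\mathcal I\sum_l\inr{x_l,x_i}^2\Bigr)\lesssim s^2~.
\]
Choose a numerical constant $s\le1$ for which the total variation distance is at most $1/2$. The event $A=\{|\inr{x_i,\wh\beta(Y)-\beta}|<s/2\}$ satisfies $Q(A)+Q'(A)\le1$, so $Q(A)\le3/4$. Averaging over $\sigma_i$ and over $i$, we get
\[
\E\Loss_p\ge\frac14\left(\frac s2\right)^p\sum_jq_j2^{-jp}=c_pS^{-3/2}\sum_{j=0}^J\alpha_j2^{j(3/2-p)}~.
\]
The best choice of the $\alpha_j$ gives $c_pS^{-3/2}\bigl(\sum_{j=0}^J2^{j(3-2p)}\bigr)^{1/2}$, which implies the claim.
\end{proof}

\section{A polynomial-time estimator: learning the shape of the error}\label{sec:poly}

We return to the linear model under Assumption \ref{A}. The algorithm is given a bound $B\ge|\beta|$, a resolution $\varepsilon\in(0,B]$, and $\delta\in(0,1/2)$. Its guarantee and its running time depend on them through
\[
L=\log\frac{2nB}{\varepsilon\delta}~.
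\]

The algorithm keeps a center $b\in\R^d$ and a positive definite matrix $P$. The \emph{width} $w(x)=(x^\top P^{-1}x)^{1/2}$ bounds the error of $\inr{x,b}$. Residuals are examined in windows proportional to the current widths. The curvature found there is added to $P$, which reduces the widths, and the center is then recomputed. This is legitimate only if the variance of the resulting estimating equation is small compared with $P$ in every direction. A filter enforces that condition. The main point is that the filter cannot discard many precise observations, because their curvature has already been added to $P$.

\subsubsection*{Scores and batches}

Let $\psi(y)=y(1-y^2)^2\IND_{|y|\le1}$. Its derivative is Lipschitz and $|\psi'|\le1$. Attach to each observation an independent random variable $\Lambda_i\ge1$ with $\PROB\{\Lambda_i>s\}=s^{-2}$ for $s\ge1$. The score of the $i$-th observation with window $\tau>0$ is
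\[
g_{i,\tau}(y)=\tau\,\psi\left(\frac{y}{\Lambda_i\tau}\right).
\]
The random dilation makes the expected slope of the score stable under small shifts, whatever the law of the error.

\begin{lemma}\label{lem:score}
Let $a(u)=\E g_{i,\tau}'(\xi_i+u)$ and $\pi(u)=\PROB\{|\xi_i+u|\le\tau\}$. There is a numerical constant $\kappa\in(0,1/6]$ such that, whenever $|u|,|u'|\le3\kappa\tau$,
\begin{itemize}
\item[(i)] $c\,\PROB\{\rho_i\le\tau\}\le a(u)\le1$ and $0.9\,a(u)\le a(u')\le1.1\,a(u)$;
\item[(ii)] $\pi(u)\le F_i(\tau)$ and $\E\bigl[g'_{i,\tau}(\xi_i+u')^2\bigr]\le\PROB\{|\xi_i|\le2\Lambda_i\tau\}\le8\pi(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, let $\tau=1$. The function $\ol\psi(y)=\E\psi(y/\Lambda_i)$ is odd and has a Lipschitz derivative. For $y>0$ it equals $2y^{-2}\int_0^ys\psi(s)\,ds$, which is a constant times $y^{-2}$ for $y\ge1$. Given $\rho_i=\rho$, the expected slope is
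\[
a_\rho(u)=\frac{\ol\psi(u+\rho)-\ol\psi(u-\rho)}{2\rho}~,
\]
read as $\ol\psi{}'(u)$ if $\rho=0$. Thus $a_\rho(0)\ge c(1\wedge\rho^{-3})$, while on $[-1,1]$ the function $a_\rho$ has Lipschitz constant at most $C(1\wedge\rho^{-4})$. Hence $|a_\rho(u)-a_\rho(0)|\le C|u|a_\rho(0)$, and (i) follows for small $\kappa$.

For (ii), unimodality and $|u|\le1/2$ give $F_i(1)/2\le F_i(1/2)\le\pi(u)\le F_i(1)$. The score and its derivative vanish at $\xi_i+u'$ unless $|\xi_i|\le2\Lambda_i$. This event has probability $\E F_i(2\Lambda_i)\le4F_i(1)$, since $\E\Lambda_i=2$.
\end{proof}

We use the parameters
\[
V=\lceil C_1L^8\rceil,\qquad r=C_2L,\qquad \nu=\frac{c_3}{V^3L^2},\qquad D=\frac{C_4L^4d}{\nu},\qquad \eta=\frac1{100V}~.
\]
The constants $C_1,C_2,c_3,C_4$ are chosen in this order, with $c_3$ small and the others large. We call an event \emph{very likely} if it fails with conditional probability at most $e^{-r}$. There will be $O(nV^2)$ such events, so for large $C_2$ they all hold with probability at least $1-\delta$.

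The matrix Bernstein inequality \citep{Tro} will be used in its integrated form. If $X_i$ are independent symmetric $d\times d$ matrices with $\|X_i\|\le\alpha$ and $\|\sum_i\E X_i^2\|\le v$, then, as $r\ge\log(2d)$,
\begin{equation}\label{eq:bernstein}
\Bigl\|\sum_i(X_i-\E X_i)\Bigr\|_r\lesssim\sqrt{vr}+\alpha r~.
\end{equation}
By Markov's inequality, a random variable is very likely at most $e$ times its $L_r$ norm.

Each index is assigned independently to one of $2V$ \emph{batches}, uniformly at random. A run of the algorithm knows the whole design. It opens at most the first $V$ batches, on a schedule that does not depend on the data. Opening a batch reveals its members and their $Y_i$ and $\Lambda_i$. At any moment, let $\U$ be the set of indices in unopened batches, and let $V'\in[V,2V]$ be the number of these batches. Given the past, any one unopened batch contains each $i\in\U$ independently with probability $1/V'$. In formulas that involve a newly opened batch, $\U$ and $V'$ have their values just before the opening.

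\subsubsection*{One epoch}

We start from $b=0$ and $P=P_0=(\kappa/(100B))^2I$. Let $\X$ consist of the design vectors and the $d$ coordinate vectors. At the start of each epoch we shall have
\begin{equation}\label{eq:invariant}
|\inr{x,b-\beta}|\le\kappa\,w(x)\qquad\text{for all } x\in\X~,
\end{equation}
which is true initially. An index $i$ is \emph{finished} if $w(x_i)\le\varepsilon|x_i|$. An epoch has two parameters, a scale $t\ge1$ and a budget $K\ge D$.

\begin{tcolorbox}
\textbf{Epoch$(t,K)$.} Let $S$ be the set of unfinished indices. For $i\in S$, fix for the whole epoch
\[
w_i=w(x_i),\qquad z_i=x_i/w_i,\qquad g_i=g_{i,tw_i},\qquad R_i=Y_i-\inr{x_i,b}~.
\]
Let $\omega_*=\sqrt{\nu d/(t^3K)}$. For $j=\lceil\log_2n\rceil,\ldots,1,0$, set $\omega=2^{-j}\omega_*$ and $\lambda=\nu/(\omega t)^2$, and do the following.
\begin{itemize}
\item \emph{Filter.} Put $\wt z_i=P^{-1/2}z_i$. For $k=d,\lfloor d/2\rfloor,\lfloor d/4\rfloor,\ldots,1$, open a batch $I$ and let $\Pi$ be the orthogonal projection onto $k$ leading eigenvectors of
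\[
\wh W=V'\sum_{i\in I\cap S}\IND_{|R_i|\le tw_i}\,\wt z_i\wt z_i^\top~.
\]
Delete from $S$ every $i$ with $|\Pi\wt z_i|^2>\lambda k/(tK)$.
\item \emph{Update.} Open a batch $I$ and replace $P$ by
\[
P^+=(1+\eta)P+V'\omega\sum_{i\in I\cap S}g_i'(R_i)\,z_iz_i^\top~.
\]
\end{itemize}
Finally, \emph{recenter}: compute a new $b$ as in Proposition \ref{prop:center}.
\end{tcolorbox}

Let $a_i$ and $\pi_i$ be the quantities of Lemma \ref{lem:score} for $\tau=tw_i$ and $u=\inr{x_i,\beta-b}$. They are fixed during the epoch. The \emph{curvature} of an update is the positive semidefinite matrix
\[
H=\omega\sum_{i\in S\cap\U}a_iz_iz_i^\top~.
\]
Since $K\ge D\ge d/\nu$, we always have
\begin{equation}\label{eq:small}
\omega\le\omega t\le\nu\qquad\text{and}\qquad\lambda\ge1/\nu~.
\end{equation}

\begin{proposition}\label{prop:epoch}
Suppose that at the start of an epoch \eqref{eq:invariant} holds and
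\begin{equation}\label{eq:budget}
\sum_{i\in\U\ \mathrm{unfinished}}F_i(w(x_i))\le K~.
\end{equation}
Then the following statements hold on an intersection of $O(LV)$ very likely events.
\begin{itemize}
\item[(a)] Every update satisfies
\begin{equation}\label{eq:update}
P+H\preceq P^+\preceq(1+2\eta)P+H~.
\end{equation}
Moreover, with $S,V',\omega,P$ as in that update, every batch $I$ opened later satisfies
\begin{equation}\label{eq:later}
-\eta P\preceq V'\omega\sum_{i\in I\cap S}a_iz_iz_i^\top-H\preceq\eta P~,\qquad
V'(\omega t)^2\sum_{i\in I\cap S}\pi_iz_iz_i^\top\preceq C\nu L\,P~.
\end{equation}
\item[(b)] Let $Z$ be the set of indices that were unfinished at the start of the epoch, are in $\U$ at its end, and have a new width larger than $w_i/2$. Then
\[
\sum_{i\in Z}\PROB\{\rho_i\le tw_i\}\lesssim L\,t^{3/2}\sqrt{dK/\nu}~.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We go through the values of $\omega$ in order. By \eqref{eq:update} for the preceding values, $P$ has not decreased, so $|\wt z_i|\le1$. By Lemma \ref{lem:score} and \eqref{eq:budget}, throughout the epoch
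\begin{equation}\label{eq:mass}
\sum_{i\in S\cap\U}\pi_i\le tK~.
\end{equation}

\emph{The filter controls the variance.} Let $W=\sum_{i\in S\cap\U}\pi_i\wt z_i\wt z_i^\top$, the conditional mean of $\wh W$. After conjugation by $(W+\lambda I)^{-1/2}$, inequality \eqref{eq:bernstein} applies with $\alpha=v=2V/\lambda\le2V\nu$. So, very likely,
\begin{equation}\label{eq:What}
-\eta(W+\lambda I)\preceq\wh W-W\preceq\eta(W+\lambda I)~.
\end{equation}
Suppose that before the round with parameter $k$, the quadratic form of $W$ is at most $\mu$ on the unit vectors of a subspace of codimension at most $k$, where $\mu\le3\lambda V$. In the first round this holds with $\mu=0$. By \eqref{eq:What} and the min-max principle, the form of $\wh W$ is at most $(1+\eta)\mu+\eta\lambda$ on $\ker\Pi$. Using \eqref{eq:What} again, the form of $W$ is at most $\mu+3\eta(\mu+\lambda)\le\mu+\lambda$ there.

Let $W'\preceq W$ be the matrix after the round. By \eqref{eq:mass} and the deletion rule, $\mathrm{tr}(\Pi W'\Pi)\le\lambda k$. So the form of $W'$ is at most $2\lambda$ on a subspace of the range of $\Pi$ whose codimension in that range is at most $\lfloor k/2\rfloor$. A positive semidefinite form that is bounded by $\mu_1$ and $\mu_2$ on two orthogonal subspaces is bounded by $\mu_1+\mu_2$ on their sum. Thus the hypothesis holds for $W'$ with $\lfloor k/2\rfloor$ and $\mu+3\lambda$. After the last round the codimension is zero and $\|W\|\lesssim\lambda L$. In other words,
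\begin{equation}\label{eq:variance}
(\omega t)^2\sum_{i\in S\cap\U}\pi_iz_iz_i^\top\preceq C\nu L\,P~.
\end{equation}

\emph{Proof of (a).} The sum added in the update has conditional mean $H$. Conjugate it by $P^{-1/2}$. By Lemma \ref{lem:score}(ii), \eqref{eq:small} and \eqref{eq:variance}, inequality \eqref{eq:bernstein} applies with $\alpha=2V\nu$ and $v=CV\nu L$. The deviation is very likely at most $\eta$, by the choice of $\nu$. This is \eqref{eq:update}. Given the past, any later batch has the same distribution as the current one, and $a_i^2\le8\pi_i$. So the same computation proves the first part of \eqref{eq:later}. The second part follows from \eqref{eq:variance} and from \eqref{eq:bernstein} with $\alpha=2V\nu^2$ and $v=C\alpha\nu L$.

\emph{Proof of (b).} While the filter runs at level $\omega$, we have
\begin{equation}\label{eq:paid}
\frac\omega2\sum_{i\in S\cap\U}a_i\wt z_i\wt z_i^\top\preceq I~.
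\end{equation}
At the first level this holds because $\omega\le1/n$ and $a_i\le1$. At each later level it follows from $P^+\succeq H$ at the level $\omega/2$, as $S\cap\U$ only shrinks. Taking the trace of \eqref{eq:paid} against $\Pi$ gives $\sum_{i\in S\cap\U}a_i|\Pi\wt z_i|^2\le2k/\omega$. Hence the sum of the $a_i$ over the indices of $\U$ deleted in one round is at most
\[
\frac{2k}{\omega}\cdot\frac{tK}{\lambda k}=\frac{2\omega t^3K}{\nu}~.
\]
Over all rounds and levels, this adds up to at most $CL\omega_*t^3K/\nu=CLt^{3/2}\sqrt{dK/\nu}$.

It remains to count the indices that are never deleted. The final $P$ dominates the last curvature, so $\omega_*\sum_{i\in S\cap\U}a_i\,z_i^\top P^{-1}z_i\le d$. For $i\in Z$ we have $z_i^\top P^{-1}z_i>1/4$. The sum of the $a_i$ over $Z\cap S$ is therefore at most $4d/\omega_*=4t^{3/2}\sqrt{dK/\nu}$. We conclude by Lemma \ref{lem:score}(i).
\end{proof}

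The recentering must bound the error at \emph{every} design point by its new width. An error bound in the norm defined by $P$, followed by the Cauchy--Schwarz inequality, would lose a factor $\sqrt d$. We avoid this loss by showing that the error is close to an odd function of the noise with a small gradient. The procedure and its analysis are in Appendix \ref{app:center}.

\begin{proposition}\label{prop:center}
Suppose that there have been $O(L^4)$ updates so far, that they all satisfy part (a) of Proposition \ref{prop:epoch}, and that \eqref{eq:invariant} held at the start of every epoch so far. By opening $O(L^5)$ batches and solving $O(L)$ convex quadratic programs, one can compute a center that satisfies \eqref{eq:invariant} for the current $P$, on an intersection of $O(nL)$ very likely events.
\end{proposition}

\subsubsection*{The estimator}

\begin{tcolorbox}
Let $J=\lceil\log_2(100B/(\kappa\varepsilon))\rceil$.
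\begin{itemize}
\item A \emph{run} has one phase for each $K=n,n/2,n/4,\ldots$ with $K\ge8\sqrt{nD}$. In this phase, for each power of two $t\in[1,2n]$, perform Epoch$(t,K)$ $J$ times.
\item Make two runs, one with the first $V$ batches and one with the last $V$. Denote their final centers and widths by $b^{(l)}$ and $w^{(l)}$, $l=1,2$.
\item Return any $\wh\beta$ with $|\inr{x_i,\wh\beta-b^{(l)}}|\le\kappa w^{(l)}(x_i)$ for all $i$ and $l$ (or $0$ if there is none), and the widths $\wh w_i=w^{(1)}(x_i)\wedge w^{(2)}(x_i)$.
\end{itemize}
\end{tcolorbox}

A run has $O(L^3)$ epochs and $O(L^4)$ updates, and it opens $O(L^8)$ batches. This fixes $C_1$. Apart from matrix arithmetic, the algorithm consists of $O(L^5)$ eigendecompositions, $O(L^4)$ convex quadratic programs, and one linear program, each program having $d$ variables and $O(n)$ constraints. We treat these standard polynomial-time operations as exact.

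\begin{theorem}\label{thm:poly}
Consider model \eqref{eq:model} with an arbitrary design and $|\beta|\le B$, and suppose that Assumption \ref{A} holds. With probability at least $1-\delta$, the output of the algorithm above satisfies
\[
|\inr{x_i,\wh\beta-\beta}|\le\wh w_i\quad\text{for all } i~,\qquad\text{and}\qquad
\frac1n\sum_{i:\ \wh w_i>\varepsilon|x_i|}F_i(\wh w_i)^{3/2}\lesssim L^{24}\left(\frac dn\right)^{3/4}.
\]
\end{theorem}

In particular, if $\varepsilon|x_i|\le\sigma_i/\sqrt n$ for all $i$, then $\Loss_{3/2}(\wh\beta)=\wt O((d/n)^{3/4})$ by \eqref{eq:Fsigma}. By Jensen's inequality and monotonicity in $p$, it follows that $\Loss_p(\wh\beta)=\wt O\bigl((d/n)^{(p/2)\wedge(3/4)}\bigr)$ for all $p\ge1$, which is the rate in Theorem \ref{thm:lower}.

\begin{proof}
Consider one run, and work on the intersection of all the very likely events. If $n<64D$, there is no phase, \eqref{eq:invariant} holds, and the second assertion is trivial because $D\lesssim L^{30}d$. So let $n\ge64D$.

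Condition \eqref{eq:budget} holds at the start of the first phase, where $K=n$. Suppose that it holds at the start of some phase. The widths, the set $\U$, and the set of unfinished indices only decrease. Hence Propositions \ref{prop:epoch} and \ref{prop:center} apply in turn to every epoch of the phase, and \eqref{eq:invariant} is preserved.

Define $M(t)$ as in \eqref{eq:layer}, using the widths at the end of the phase and the indices that are then unfinished and in $\U$. An index whose width is halved $J$ times is finished. So for each scale $t$, every index counted in $M$ belongs to the set $Z$ of at least one of the $J$ epochs with that scale. Proposition \ref{prop:epoch}(b) gives $M(t)\lesssim L^2t^{3/2}\sqrt{dK/\nu}$ for all powers of two $t\le2n$. As $M$ is non-decreasing and at most $n$, for large $C_4$ we obtain
\begin{equation}\label{eq:ladder}
M(t)\le n\wedge\sqrt{DK}\,t^{3/2}\qquad\text{for all } t\ge1~.
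\end{equation}
Apply \eqref{eq:layer} with $p=1$ and split the integral at $4n/K$. At the end of the phase, the left side of \eqref{eq:budget} is at most $4\sqrt{nD}+K/4$. Unless the phase is the last one, $K\ge16\sqrt{nD}$ and this is at most $K/2$. Thus \eqref{eq:budget} holds at the start of the next phase.

In the last phase $K<16\sqrt{nD}$, so \eqref{eq:ladder} gives $M(t)\le n\wedge4D^{3/4}n^{1/4}t^{3/2}$. By \eqref{eq:layer} with $p=3/2$, at the end of the run
\[
\sum_{i\in\U\ \mathrm{unfinished}}F_i(w(x_i))^{3/2}\le6D^{3/4}n^{1/4}\log n+1\lesssim L^{24}d^{3/4}n^{1/4}~.
\]
An index with $\wh w_i>\varepsilon|x_i|$ is unfinished in both runs, and it stays in $\U$ in at least one of them. Adding the bounds for the two runs proves the second assertion. Finally, by \eqref{eq:invariant}, $\beta$ satisfies the constraints that define $\wh\beta$. So they are feasible and $|\inr{x_i,\wh\beta-\beta}|\le2\kappa\wh w_i\le\wh w_i$.
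\end{proof}

\section{Examples and relation to earlier bounds}\label{sec:examples}

Throughout this section we take $\delta=1/n$.

\begin{example}(A common mean.)
Let $d=1$, $x_i=1$, and $\sigma_1\le\cdots\le\sigma_n$. By Theorem \ref{thm:upper} and \eqref{eq:Fsigma}, there is an integer $m=\wt O(n^{1/4})$ such that $\sum_i(1\wedge|\wh\beta-\beta|/\sigma_i)^{3/2}<m$ with high probability. If $m\le n$, this forces $|\wh\beta-\beta|<\sigma_m$, and hence
\[
|\wh\beta-\beta|=\wt O\left(\frac{n^{1/6}}{\bigl(\sum_{i\ge m}\sigma_i^{-3/2}\bigr)^{2/3}}\right).
\]
By H\"older's inequality, up to logarithms this is at most the bound $\sqrt n/\sum_{i\ge\sqrt n}\sigma_i^{-1}$ that \citet{DLLZ} prove for the median. It also contains the rate $(n/k^4)^{1/6}$ of \citet{CV24} when $\sigma_k\le1$ for some $k\ge2m$.
\end{example}

\begin{example}\label{ex:signals}(A subset of signals.)
Suppose that $m$ unknown observations have $\sigma_i\le1$. Suppose also that, for a constant $\gamma>0$ and every unit vector $v$, at least $\gamma m$ of them satisfy $|\inr{x_i,v}|\ge\gamma$. Let $\Delta=\wh\beta-\beta$ for the estimator of Theorem \ref{thm:poly}. Unless $\gamma|\Delta|\le\varepsilon\max_i|x_i|$, the theorem gives
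\[
\gamma m\,(1\wedge\gamma|\Delta|)^{3/2}\lesssim L^{24}d^{3/4}n^{1/4}~.
\]
So, as soon as $m\ge C\gamma^{-1}L^{24}d^{3/4}n^{1/4}$,
\[
|\wh\beta-\beta|\lesssim\gamma^{-5/3}L^{16}\left(\frac{nd^3}{m^4}\right)^{1/6}+\frac\varepsilon\gamma\max_i|x_i|~.
\]
The last term is made negligible at a logarithmic cost, which gives the rate of \citet{CS}. Their assumptions imply ours with high probability, by the Paley--Zygmund and {\sc vc} inequalities. Here the signals need only a small-ball condition, and the other $n-m$ design points and their variances are arbitrary.
\end{example}

\begin{example}(Noiseless observations.)
If $\xi_i=0$, then $F_i(s)=1$ for all $s>0$. Theorem \ref{thm:poly} then says that all but $\wt O(d^{3/4}n^{1/4})$ of the noiseless observations are fitted to within $\varepsilon|x_i|$, for any design and wherever they are placed. \citet{CS} conjecture that recovering $\beta$ from substantially fewer noiseless observations is computationally hard, already for a Gaussian design and random placement.
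\end{example}

\begin{example}(Sparse regression.)
Let $\F$ be the class of linear functions on $\R^q$ with at most $k$ non-zero coefficients. Assumption \ref{B} holds with $d\lesssim k\log(eq/k)$. For every design and all variances, Theorem \ref{thm:upper} gives $\E\Loss_p\le C_p(k\log(eq/k)/n)^{p/2}$ for $p<3/2$. We make no computational claim in this case.
\end{example}

\section{Concluding remarks}

For an arbitrary design, the guarantee of weighted least squares can be reproduced without the weights in $L_p$ for $p<3/2$, and not beyond. Several questions are left open.

For $p\ge3/2$, Theorems \ref{thm:upper} and \ref{thm:lower} differ by a power of $\log(en/d)$. The logarithmic factors in Theorem \ref{thm:poly} are much larger and involve $B/\varepsilon$. They come mostly from sample splitting, and the algorithm is not meant to be practical. It would be interesting to know whether polynomial time is compatible with a constant factor when $p<3/2$.

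Our bounds are optimal in the worst case over the variances, and particular variance profiles allow more. For the common mean, a few extremely precise observations can be found by the modal interval of \citet{DLLZ} even when there are far fewer than $n^{1/4}$ of them. The loss $\Loss_p$ does not register this gain. Finally, we have assumed that the model is well specified. A version of Theorem \ref{thm:upper} that tolerates an approximation error would extend these results to nonparametric classes.

\appendix

\section{Proof of Lemma \ref{lem:vc}}\label{app:vc}

For $1\le k\le n$, write $\ell_k=\log(en/k)$, and let $Z_k$ be the supremum of $|N(A)-\ol N(A)|$ over the sets $A\in\mathcal A$ with $\ol N(A)\le k$. Given the data, each of these sets contains at most $k+Z_k$ sample points. By the theorem of \citet{Hau}, their indicator vectors in $\R^n$ can be covered by $(Cn/s^2)^{Cd}$ Euclidean balls of radius $s\le\sqrt n$. Symmetrization, Dudley's entropy integral, and Jensen's inequality give
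\[
\E Z_k\lesssim\sqrt d\;\E G(k+Z_k)\le\sqrt{d\ell_k(k+\E Z_k)}~,
\]
and so $\E Z_k\lesssim\sqrt{kd\ell_k}+d\ell_k$.

Talagrand's inequality for independent summands \citep[Theorem 3.3.16]{GN} implies that $Z_k\lesssim\E Z_k+\sqrt{ky}+y$ with probability at least $1-e^{-y}$. Apply it with $k=n2^{-j}$ and $y=\log(2^{j+1}/\delta)\lesssim D\ell_k$, and take a union bound over $j\ge0$. As $Z_k$ is non-decreasing in $k$, with probability at least $1-\delta$,
\[
Z_k\lesssim\sqrt{kD\ell_k}+D\ell_k\qquad\text{for all } 1\le k\le n~.
\]
Now fix $A$ with $k=N(A)\vee\ol N(A)>0$. If $k\ge D\log(en/k)$, the last display gives $|N(A)-\ol N(A)|\le Z_k\lesssim\sqrt D\,G(k)$. Otherwise $|N(A)-\ol N(A)|\le k\le\sqrt D\,G(k)$. \qed

\section{Proof of Proposition \ref{prop:center}}\label{app:center}

\emph{The procedure.} Index the past updates by $s$, and mark the objects of update $s$ with a subscript: $S_s,V'_s,\omega_s,t_s,H_s$ and $w_{s,i},z_{s,i},g_{s,i},a_{s,i},\pi_{s,i}$. Let $b$ and $w^\circ$ be the center and the widths at the start of the current epoch, and let
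\[
\mathcal B=\{v:\ |\inr{x,v-b}|\le2\kappa w^\circ(x)\ \text{ for all } x\in\X\}~.
\]
Put $v_0=b$ and $T=\lceil CL\rceil$. For $k=1,\ldots,T$, open one batch $I_{k,s}$ for each $s$, and let $v_k$ be the projection onto $\mathcal B$, in the norm $(v^\top Pv)^{1/2}$, of
\[
v_{k-1}+P^{-1}\Biggl(-P_0v_{k-1}+\sum_sV_s'\omega_s\sum_{i\in I_{k,s}\cap S_s}g_{s,i}\bigl(Y_i-\inr{x_i,v_{k-1}}\bigr)\frac{x_i}{w_{s,i}^2}\Biggr).
\]
The new center is $v_T$.

For the analysis, condition on the past and on the membership of all batches. The variables $(\xi_i,\Lambda_i)$ in the new batches are still independent, with their original laws. Summing \eqref{eq:update} over the at most $V$ updates gives
\begin{equation}\label{eq:total}
0.98\,P\preceq P_0+\sum_sH_s\preceq P~.
\end{equation}
By \eqref{eq:invariant}, the quadratic form of $P_0$ at $b-\beta$ is at most $d$, and that of each $H_s$ is at most $n$. So the form of $P$ at $b-\beta$ is $O(nL^4)$.

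Now change coordinates so that the current $P$ is the identity. Then the new width of $x$ is $|x|\le w^\circ(x)$, and
\begin{equation}\label{eq:start}
|z_{s,i}|\le1~,\qquad|b-\beta|^2\lesssim nL^4~,\qquad|P_0\beta|\le(\beta^\top P_0\beta)^{1/2}\le\kappa/100~.
\end{equation}
The error $\Delta_k=v_k-\beta$ is the projection of $\Phi_k(\Delta_{k-1})-P_0\beta$ onto $\mathcal B-\beta$, where
\[
\Phi_k(\Delta)=\Delta-P_0\Delta+\sum_sV_s'\omega_s\sum_{i\in I_{k,s}\cap S_s}g_{s,i}\bigl(\xi_i-\inr{x_i,\Delta}\bigr)\frac{x_i}{w_{s,i}^2}~.
\]
The random maps $\Phi_1,\ldots,\Phi_T$ are independent.

\emph{Contraction.} Fix $\Delta\in\mathcal B-\beta$. Then $|\inr{x_i,\Delta}|\le3\kappa w^\circ(x_i)\le3\kappa t_sw_{s,i}$, so Lemma \ref{lem:score} applies to every term. The derivative of $\Phi_k$ is
\[
\Phi_k'(\Delta)=I-P_0-\sum_sV_s'\omega_s\sum_{i\in I_{k,s}\cap S_s}g'_{s,i}\bigl(\xi_i-\inr{x_i,\Delta}\bigr)z_{s,i}z_{s,i}^\top~.
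\]
By Lemma \ref{lem:score}(i), the first part of \eqref{eq:later}, and \eqref{eq:total}, the eigenvalues of $I-\E\Phi_k'(\Delta)$ lie between $0.9\cdot0.97$ and $1.1\cdot1.01$. Hence $\|\E\Phi_k'(\Delta)\|\le1/4$. By Lemma \ref{lem:score}(ii), \eqref{eq:small}, and the second part of \eqref{eq:later}, inequality \eqref{eq:bernstein} applies with $\alpha=2V\nu$ and $v=CV^2\nu L$. For small $c_3$ we obtain
\begin{equation}\label{eq:contract}
\|\Phi_k'(\Delta)\|_r\le1/2\qquad\text{for every fixed }\Delta\in\mathcal B-\beta~.
\end{equation}

Let $\Delta_0'=0$, and let $\Delta_k'$ be the projection of $\Phi_k(\Delta_{k-1}')$ onto $\mathcal B-\beta$. Projections onto convex sets do not increase distances. We integrate \eqref{eq:contract} along the segment from $\Delta_{k-1}'$ to $\Delta_{k-1}$, which is independent of $\Phi_k$, and get
\[
\|\Delta_k-\Delta_k'\|_r\le\tfrac12\|\Delta_{k-1}-\Delta_{k-1}'\|_r+\kappa/100~.
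\]
By \eqref{eq:start} and the choice of $T$, we have $\|\Delta_T-\Delta_T'\|_r\le3\kappa/100$. So, very likely,
\begin{equation}\label{eq:close}
|\Delta_T-\Delta_T'|\le\kappa/2~.
\end{equation}

\emph{A symmetric trajectory.} The set
\[
\mathcal B_0=\{\Delta:\ |\inr{x,\Delta}|\le\kappa w^\circ(x)\ \text{ for all } x\in\X\}
\]
is symmetric and is contained in $\mathcal B-\beta$. Let $\Theta_0=0$ and $\Theta_k=\Phi_k(\ol\Theta_{k-1})$, where the bar denotes projection onto $\mathcal B_0$.

Call an index $i\in I_{k,s}\cap S_s$ \emph{active} if $|\xi_i|\le2\Lambda_it_sw_{s,i}$. On $\mathcal B_0$ the other indices contribute nothing to $\Phi_k$. Condition for a moment on all the $\rho_i$ and $\Lambda_i$ and on the set of active indices. The active errors are then independent, and $\xi_i$ is uniform on $[-\rho_i',\rho_i']$, where $\rho_i'=\rho_i\wedge2\Lambda_it_sw_{s,i}$. We may write $\xi_i=\rho_i'\chi(\gamma_i)$, where the $\gamma_i$ are independent standard normal variables and $\chi(y)=\int_{-y}^y\phi_1$ is odd and $1$-Lipschitz.

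The scores are odd, and so is the projection onto $\mathcal B_0$. Thus $\Theta_k$ is an odd Lipschitz function of $\gamma=(\gamma_i)$, and its conditional mean is zero. A Lipschitz function $f$ of a standard Gaussian vector satisfies $\|f-\E f\|_r\lesssim\sqrt r\,\|\nabla f\|_r$ \citep{Pis}. Applying this conditionally and then averaging, we find that for every fixed $x$,
\begin{equation}\label{eq:pisier}
\|\inr{x,\Theta_k}\|_r\lesssim\sqrt r\,\|\nabla_\gamma\inr{x,\Theta_k}\|_r~.
\end{equation}

The derivative of $g_{s,i}(\xi_i-u)$ with respect to $\gamma_i$ is at most $\rho_i'/\Lambda_i\le2t_sw_{s,i}$ in absolute value. So the derivative of $\Phi_k$ with respect to $\gamma$ has norm at most $Q_k$, where
\[
Q_k^2=\Bigl\|\sum_s4(V_s'\omega_st_s)^2\sum_{i\in I_{k,s}\cap S_s}\IND_{i\text{ is active}}\;z_{s,i}z_{s,i}^\top\Bigr\|~.
\]
By Lemma \ref{lem:score}(ii) and \eqref{eq:later}, the mean of this matrix has norm $O(V^2\nu L)$. Its terms are positive semidefinite and have norm at most $16V^2\nu^2$. Hence \eqref{eq:bernstein} gives $\|Q_k\|_r\lesssim V\sqrt{\nu L}$.

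Since the projection is $1$-Lipschitz, the chain rule for local Lipschitz constants shows that $|\nabla_\gamma\inr{x,\Theta_k}|\le|x|A_k$ almost surely, where
\[
A_0=0~,\qquad A_k=\|\Phi_k'(\ol\Theta_{k-1})\|\,A_{k-1}+Q_k~.
\]
The pair $(\ol\Theta_{k-1},A_{k-1})$ is independent of $\Phi_k$. By \eqref{eq:contract}, $\|A_k\|_r\le\frac12\|A_{k-1}\|_r+\|Q_k\|_r$, and therefore $\|A_k\|_r\lesssim V\sqrt{\nu L}$. With \eqref{eq:pisier}, and for small $c_3$,
\[
\|\inr{x,\Theta_k}\|_r\le CV\sqrt{\nu Lr}\,|x|\le\frac{\kappa}{2e}|x|~.
\]

So for each $x\in\X$ and each $k\le T$ it is very likely that $|\inr{x,\Theta_k}|\le\kappa|x|/2$. On these events every $\Theta_k$ lies in $\mathcal B_0$. Then no projection has any effect on this trajectory, and $\Theta_k=\Delta_k'$ for all $k$. Together with \eqref{eq:close}, this gives $|\inr{x,v_T-\beta}|\le\kappa|x|$ for all $x\in\X$, which is \eqref{eq:invariant} for the current $P$. \qed

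\begin{thebibliography}{99}
\small

\bibitem[Carroll(1982)]{Car}
R.~J. Carroll. Adapting for heteroscedasticity in linear models. \emph{Annals of Statistics}, 10, 1982.

\bibitem[Chierichetti et~al.(2014)]{CDKL}
F.~Chierichetti, A.~Dasgupta, R.~Kumar, and S.~Lattanzi. Learning entangled single-sample Gaussians. In \emph{SODA}, 2014.

\bibitem[Compton and Schramm(2026)]{CS}
S.~Compton and T.~Schramm. Algorithms for adaptive and heteroskedastic linear regression at the computational threshold. arXiv:2608.18402, 2026.

\bibitem[Compton and Valiant(2024)]{CV24}
S.~Compton and G.~Valiant. Near-optimal mean estimation with unknown, heteroskedastic variances. In \emph{STOC}, 2024.

\bibitem[Compton and Valiant(2025)]{CV25}
S.~Compton and G.~Valiant. Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730, 2025.

\bibitem[Devroye et~al.(2023)]{DLLZ}
L.~Devroye, S.~Lattanzi, G.~Lugosi, and N.~Zhivotovskiy. On mean estimation for heteroscedastic random variables. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 59, 2023.

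\bibitem[Diakonikolas et~al.(2016)]{DKKLMS}
I.~Diakonikolas, G.~Kamath, D.~Kane, J.~Li, A.~Moitra, and A.~Stewart. Robust estimators in high dimensions without the computational intractability. In \emph{FOCS}, 2016.

\bibitem[Diakonikolas et~al.(2021)]{DKT}
I.~Diakonikolas, D.~Kane, and C.~Tzamos. Forster decomposition and learning halfspaces with noise. In \emph{NeurIPS}, 2021.

\bibitem[d'Orsi et~al.(2021)]{DNS}
T.~d'Orsi, G.~Novikov, and D.~Steurer. Consistent regression when oblivious outliers overwhelm. In \emph{ICML}, 2021.

\bibitem[Dunagan and Vempala(2004)]{DV}
J.~Dunagan and S.~Vempala. Optimal outlier removal in high-dimensional spaces. \emph{Journal of Computer and System Sciences}, 68, 2004.

\bibitem[Forster(2002)]{For}
J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{Journal of Computer and System Sciences}, 65, 2002.

\bibitem[Gin\'e and Nickl(2016)]{GN}
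E.~Gin\'e and R.~Nickl. \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press, 2016.

\bibitem[Han et~al.(2026)]{HSS}
Y.~Han, A.~Shetty, and J.~Shkrob. An empirical Bayes perspective on heteroskedastic mean estimation. arXiv:2603.13499, 2026.

\bibitem[Haussler(1995)]{Hau}
D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{Journal of Combinatorial Theory, Series A}, 69, 1995.

\bibitem[Lai et~al.(2016)]{LRV}
K.~Lai, A.~Rao, and S.~Vempala. Agnostic estimation of mean and covariance. In \emph{FOCS}, 2016.

\bibitem[Liang and Yuan(2020)]{LY}
Y.~Liang and H.~Yuan. Learning entangled single-sample Gaussians in the subset-of-signals model. In \emph{COLT}, 2020.

\bibitem[Maleki et~al.(2026)]{survey}
A.~Maleki, S.~Sen, S.~Balakrishnan, et~al. High-dimensional statistics: reflections on progress and open problems. arXiv:2605.05076, 2026.

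\bibitem[Pensia et~al.(2022)]{PJL}
A.~Pensia, V.~Jog, and P.-L. Loh. Estimating location parameters in sample-heterogeneous distributions. \emph{Information and Inference}, 11, 2022.

\bibitem[Pisier(1986)]{Pis}
G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Mathematics 1206. Springer, 1986.

\bibitem[Robinson(1987)]{Rob}
P.~M. Robinson. Asymptotically efficient estimation in the presence of heteroskedasticity of unknown form. \emph{Econometrica}, 55, 1987.

\bibitem[Rousseeuw and Hubert(1999)]{RH}
P.~J. Rousseeuw and M.~Hubert. Regression depth. \emph{Journal of the American Statistical Association}, 94, 1999.

\bibitem[Tropp(2012)]{Tro}
J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics}, 12, 2012.

\end{thebibliography}

\end{document}
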